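# THE LANGEVIN EQUATION FOR A QUANTUM HEAT BATH, BY DOMINATED CONVERGENCE

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Attal and Joye that repeated interactions with a chain of thermal photons converge strongly to the unitary solution of a quantum Langevin equation. Applied to a discrete coherent vector, the dynamics produces a wave function which is an explicit product of operators. This product converges almost everywhere and is dominated by a square integrable function. Strong convergence follows, together with the existence and unitarity of the solution and a closed formula for it. We use neither the quantum Ito formula nor the theory of quantum stochastic cocycles. The convergence is locally uniform in time, and the Hamiltonian of the small system may be unbounded.

## I. Introduction

An open quantum system can be described by a Hamiltonian which includes its environment, or by a Langevin equation in which the environment is reduced to noise. Repeated interactions connect the two descriptions. The system meets the members of a chain one at a time, each for a duration $\tau$, and the noise appears as $\tau\to0$. Attal and Joye ([A-J], Theorem 7) identified the limit for a chain of photons at thermal equilibrium. They expand the $(N+1)^4$ coefficients of one interaction in the G.N.S. representation, and then apply the convergence theorem of Attal and Pautrat ([A-P]), which carries the analytic work.

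Limit theorems of this kind go back to Lindsay and Parthasarathy ([L-P]), and two later approaches should be recalled.

The first expands the discrete dynamics into iterated discrete integrals and shows that each converges to a multiple quantum stochastic integral. It is due to Belton ([Be1]), who treats the thermal case in [Be2].

The second relies on semigroups. Bouten and van Handel ([B-H]) use the Trotter–Kato theorem, and Belton, Gnacik and Lindsay ([BGL]) use Euler's exponential formula. Combined with [BGLZ], the latter gives the simplest proof of the Attal–Joye theorem that we know of. It has four stages.

(a) The Hudson–Parthasarathy theory provides a solution of the limit equation and, through the quantum Ito formula, shows it to be unitary.

(b) This solution is a cocycle, whose matrix elements between coherent vectors decompose into products of semigroups.

(c) Euler's formula gives the convergence of these matrix elements.

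(d) The unitarity from (a) turns weak convergence into strong convergence.

Our proof keeps Euler's formula and removes (a), (b) and (d). Instead of pairing the evolved vector with a second coherent vector, we evaluate it at a point of Guichardet space, that is, at a finite set of times. Its value is a product with one bounded factor for each of these times, and Euler's formula handles the gaps between them. Lebesgue's theorem then gives convergence *in norm* directly. The limit is unitary because it and its adjoint are strong limits of unitaries, and one checks the Langevin equation by differentiating an explicit formula. From quantum stochastic calculus we need only the meaning of the equation.

Several ingredients are borrowed. Step functions and product formulas are used as in [B-H] and [BGL]. The G.N.S. representation is handled without listing its coefficients, as in [Be2] and [BGLZ]. Algebraic properties of the limit are deduced from those of the chain in [Be1]. Our closed formula is of the same type as Maassen's kernel solutions ([Maa], [BMK]). The product form of the wave function and its continuum limit are familiar in physics, in the language of matrix product states ([V-C], [FTR]). Our contribution is the observation that pointwise convergence of this product, with a crude bound, proves the whole theorem.

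Section II fixes the model, and section III the limit space and the meaning of the equation. In section IV we expand a single interaction. The theorem is stated and proved in section V.

## II. The repeated interaction model

The small system has a separable state space $\mathcal H_S$ and a self-adjoint Hamiltonian $H_S$, bounded or not. A photon has state space $\mathbb C^{N+1}$, with orthonormal basis $e_0,\dots,e_N$ and matrix units $a^j_ke_l=\delta_{jl}e_k$. Its Hamiltonian and its state are
$$
H_R=\mathrm{diag}(\gamma_0,\dots,\gamma_N),\qquad \rho=\mathrm{diag}(\beta_0,\dots,\beta_N),
$$
with $\gamma_j\in\mathbb R$, $\beta_j>0$ and $\sum_j\beta_j=1$. Gibbs states are a particular case.

Given bounded operators $V_1,\dots,V_N$ on $\mathcal H_S$, put
$$
H_I=\sum_{j=1}^N\left(V_j\otimes a^0_j+V_j^*\otimes a^j_0\right),\qquad
\mathbb U=\exp\left(-i\tau\left(H_S+H_R+\tau^{-1/2}H_I\right)\right).
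$$
We omit tensor products with the identity, and we take $0<\tau\le1$. Let $\mathbb U_k$ be the copy of $\mathbb U$ acting on the small system and the $k$-th photon. The first $n$ interactions are described by
$$
\mathbb V_n=\mathbb U_n\cdots\mathbb U_1,\qquad \mathbb V_0=I.
$$

## III. The continuous limit setup

Let $\mathcal H$ be a finite-dimensional Hilbert space with an orthonormal basis consisting of a vector $X_0$ and vectors $X_\alpha$, $\alpha\in\Lambda$. We identify $c\in\mathbb C^\Lambda$ with $\sum_\alpha c_\alpha X_\alpha$. Scalar products are linear on the right.

### III.1 The Fock space

Let $\mathcal P$ be the set of finite sets $\sigma=\{(s_1,\alpha_1),\dots,(s_m,\alpha_m)\}$, with times $0\le s_1<\dots<s_m$ and labels $\alpha_l\in\Lambda$. It carries the Lebesgue measure in the times and the counting measure in the labels, the empty set having mass 1. The Fock space is $\Phi=L^2(\mathcal P)$ ([Gui]), so that $\mathcal H_S\otimes\Phi=L^2(\mathcal P;\mathcal H_S)$.

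Two identities follow directly from the definition of the measure. Writing $\sigma\subset[0,T]$ when all the times of $\sigma$ are at most $T$, we have
$$
\int_{\sigma\subset[0,T]}C^{|\sigma|}\,d\sigma=e^{|\Lambda|CT},\tag{1}
$$
and, for integrable $F$,
$$
\int_{\mathcal P}\sum_{(s,\alpha)\in\sigma}F\big(s,\alpha,\sigma\setminus(s,\alpha)\big)\,d\sigma
=\sum_\alpha\int_0^\infty\!\!\int_{\mathcal P}F(s,\alpha,\sigma)\,d\sigma\,ds.\tag{2}
$$

The coherent vector of $f\in L^2(\mathbb R^+;\mathbb C^\Lambda)$ is $\varepsilon(f)(\sigma)=\prod_{(s,\alpha)\in\sigma}f_\alpha(s)$. It depends continuously on $f$, and the coherent vectors are total in $\Phi$ ([Par]). Hence those of *step functions* (right-continuous, compactly supported, with finitely many jumps) are already total.

### III.2 Embedding the chain

Let $T\Phi=\bigotimes_{k\ge1}\mathcal H$, taken with respect to $X_0$. We call $[(k-1)\tau,k\tau[$ the $k$-th *cell*, and say that $\sigma$ is *separated* if no cell contains two of its times. For such a $\sigma$ put
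$$
x_k=\begin{cases}\tau^{-1/2}X_\alpha&\text{if the $k$-th cell contains a point of $\sigma$ with label $\alpha$,}\\ X_0&\text{if it contains no point of $\sigma$.}\end{cases}
$$
A vector $\xi\in\mathcal H_S\otimes T\Phi$ is identified with the function
$$
\xi(\sigma)=\langle x_1\otimes x_2\otimes\cdots|\,\xi\rangle\in\mathcal H_S\tag{3}
$$
on separated $\sigma$, extended by 0 elsewhere. The bracket is the scalar product in the second factor only. This is the isometric embedding into $\mathcal H_S\otimes\Phi$ used in [A-P] and [A-J].

Operators on the chain are extended by the identity on its orthogonal complement. This choice has no influence on the result (see the first remark of section V).

### III.3 Quantum Langevin equations

Let $K_0$ and $L_\alpha$ be bounded operators on $\mathcal H_S$, and let $K=-iH_S+K_0$. With the creation and annihilation noises $a^0_\alpha$ and $a^\alpha_0$, consider the equation
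$$
dU_t=KU_t\,dt+\sum_\alpha\left(L_\alpha U_t\,da^0_\alpha(t)-L_\alpha^*U_t\,da^\alpha_0(t)\right),\qquad U_0=I.\tag{4}
$$
For $c\in\mathbb C^\Lambda$ put
$$
G(c)=K-\sum_\alpha c_\alpha L_\alpha^*.
$$
Being a bounded perturbation of $-iH_S$, this operator generates a strongly continuous semigroup.

A *solution* of (4) is an adapted family of operators $U_t$, defined on the span of the vectors $u\otimes\varepsilon(f)$, such that $t\mapsto U_t(u\otimes\varepsilon(f))$ is continuous and
$$
\big\langle v\otimes\varepsilon(g),(U_t-I)\,u\otimes\varepsilon(f)\big\rangle
=\int_0^t\Big\langle\Big(G(f(s))^*+\sum_\alpha g_\alpha(s)L_\alpha^*\Big)v\otimes\varepsilon(g),\;U_s\,u\otimes\varepsilon(f)\Big\rangle\,ds\tag{5}
$$
for all $f,g$, all $u\in\mathcal H_S$ and all $v\in\mathrm{Dom}\,H_S$.

When $H_S$ is bounded, (5) is equivalent to the integrated form of (4). Indeed, the integrals of a continuous adapted process against $da^0_\alpha$, $da^\alpha_0$ and $ds$ exist on coherent vectors. Their matrix elements are the time integrals of those of the process, weighted by $\overline{g_\alpha(s)}$, $f_\alpha(s)$ and $1$ respectively ([H-P]; [Par], section 25). When $H_S$ is unbounded, (5) is the usual weak form of (4).

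## IV. One interaction in the G.N.S. representation

From now on $\mathcal H=\mathcal L(\mathbb C^{N+1})$, with the scalar product $\mathrm{tr}(\rho A^*B)$. The photon observables act on it by left multiplication, and we keep the notations $H_R$, $H_I$, $\mathbb U$, $\mathbb V_n$ for the represented operators.

As in [A-J], the orthonormal basis consists of $X_0=X^0_0=I$, of $X^j_k=\beta_j^{-1/2}a^j_k$ for $j\ne k$, and of $N$ further diagonal matrices $X^j_j$. Thus $\Lambda$ is the set of pairs $(j,k)\neq(0,0)$, and $X_{(j,k)}=X^j_k$.

For $x,y\in\mathcal H$ and a bounded operator $T$ on $\mathcal H_S\otimes\mathcal H$, let $\langle x|T|y\rangle$ be the operator $u\mapsto\langle x|\,T(u\otimes y)\rangle$ on $\mathcal H_S$. The only computation we need in this representation is
$$
H_I(u\otimes X_0)=\sum_{j=1}^N\left(\sqrt{\beta_0}\,V_ju\otimes X^0_j+\sqrt{\beta_j}\,V_j^*u\otimes X^j_0\right)=i\sum_\alpha L_\alpha u\otimes X_\alpha,
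$$
where
$$
L_{(0,j)}=-i\sqrt{\beta_0}\,V_j,\qquad L_{(j,0)}=-i\sqrt{\beta_j}\,V_j^*,\qquad L_\alpha=0\ \text{ otherwise}.\tag{6}
$$
As $H_I$ is self-adjoint, it follows that
$$
\langle X_0|H_I|X_0\rangle=0,\quad \langle X_\alpha|H_I|X_0\rangle=iL_\alpha,\quad \langle X_0|H_I|X_\alpha\rangle=-iL_\alpha^*,\quad \langle X_0|H_I^2|X_0\rangle=\sum_\alpha L_\alpha^*L_\alpha.\tag{7}
$$
We take these $L_\alpha$ in (4), together with
$$
K_0=-\Big\langle X_0\Big|\,iH_R+\tfrac12H_I^2\,\Big|X_0\Big\rangle=-i\sum_{j=0}^N\beta_j\gamma_j\,I-\frac12\sum_\alpha L_\alpha^*L_\alpha.\tag{8}
$$

Suppose a photon arrives in the vector $X_0+\sqrt\tau\,c$. Depending on whether its cell is found empty or occupied, the small system is acted on by
$$
A_\tau(c)=\langle X_0|\mathbb U|X_0+\sqrt\tau\,c\rangle\qquad\text{or}\qquad B^\alpha_\tau(c)=\tau^{-1/2}\langle X_\alpha|\mathbb U|X_0+\sqrt\tau\,c\rangle.
$$
We write $o(1)$ for any family of operators which is bounded in norm and tends strongly to 0 as $\tau\to0$. Such a family tends to 0 uniformly on compact sets of vectors.

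**Proposition 1.** – *For every $c\in\mathbb C^\Lambda$ we have*

*i) $B_\tau^\alpha(c)=L_\alpha+c_\alpha I+o(1)$;*

*ii) $\|A_\tau(c)\|\le e^{\tau|c|^2/2}$, and $A_\tau(c)^p\to e^{rG(c)}$ strongly whenever $\tau\to0$ and $p\tau\to r\geq0$.*

**Proof**

Put $S_r=e^{-ir\tau H_S}$. The Dyson expansion of $\mathbb U$ in the bounded perturbation $Q=-i\sqrt\tau H_I-i\tau H_R$ reads
$$
\mathbb U=S_1+\int_0^1S_{1-r}QS_r\,dr+\int_0^1\!\!\int_0^rS_{1-r}QS_{r-r'}QS_{r'}\,dr'\,dr+O(\tau^{3/2}),
$$
with strong integrals and a remainder estimated in norm. Since $S_r\to I$ strongly, this gives
$$
\mathbb U=S_1-i\sqrt\tau\,W_\tau-\tau\left(iH_R+\tfrac12H_I^2+o(1)\right),\qquad W_\tau=\int_0^1S_{1-r}H_IS_r\,dr=H_I+o(1).
$$
(For bounded $H_S$ this is just Taylor's formula.) The operators $S_r$ act on $\mathcal H_S$ alone, so $\langle X_0|W_\tau|X_0\rangle=0$ exactly. Using (7) and (8), we read off i) and
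$$
A_\tau(c)=S_1+\tau\Big(K_0-\sum_\alpha c_\alpha L_\alpha^*+o(1)\Big).
$$
The Dyson expansion of $e^{\tau G}$, where $G=G(c)$, has this same form. Hence $A_\tau(c)-e^{\tau G}=\tau D_\tau$ with $D_\tau=o(1)$.

As $\mathbb U$ is unitary, $\|A_\tau(c)\|\le(1+\tau|c|^2)^{1/2}\le e^{\tau|c|^2/2}$. We conclude by the classical telescoping argument for product formulas (cf. [Che]):
$$
\big\|A_\tau(c)^pu-e^{p\tau G}u\big\|
=\Big\|\tau\sum_{k=0}^{p-1}A_\tau(c)^{p-1-k}D_\tau e^{k\tau G}u\Big\|
\le p\tau\,e^{p\tau|c|^2/2}\sup_{s\le p\tau}\big\|D_\tau e^{sG}u\big\|.
$$
This tends to 0 because $\{e^{sG}u;\ 0\le s\le r+1\}$ is compact, and $e^{p\tau G}u\to e^{rG}u$. ∎

## V. The limit quantum Langevin equation

For $\alpha=(j,k)$, the noises $a^0_\alpha$ and $a^\alpha_0$ are denoted in [A-J] by $a^{0,0}_{j,k}$ and $a^{j,k}_{0,0}$. With the coefficients (6) and (8), equation (4) becomes
$$
\begin{aligned}
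dU_t={}&-\Big[iH_S+i\sum_{j=0}^N\beta_j\gamma_j\,I+\frac12\sum_{j=1}^N\big(\beta_0V_j^*V_j+\beta_jV_jV_j^*\big)\Big]U_t\,dt\\
&-i\sum_{j=1}^N\Big[\sqrt{\beta_j}\,V_jU_t\,da^{j,0}_{0,0}(t)+\sqrt{\beta_0}\,V_j^*U_t\,da^{0,j}_{0,0}(t)\\
&\qquad\qquad+\sqrt{\beta_j}\,V_j^*U_t\,da^{0,0}_{j,0}(t)+\sqrt{\beta_0}\,V_jU_t\,da^{0,0}_{0,j}(t)\Big],
\end{aligned}\tag{9}
$$
which is the equation of Attal and Joye. The following statement contains their Theorem 7.

**Theorem 2.** – *Equation (9), with $U_0=I$, has a unique solution, and this solution is unitary. As $\tau\to0$, the operators $\mathbb V_{[t/\tau]}$ converge strongly to $U_t$ on $\mathcal H_S\otimes\Phi$ for every $t\ge0$, uniformly for $t$ in bounded intervals.*

**Proof**

Fix $t\ge0$, a vector $u\in\mathcal H_S$ and a step function $f$. Limits are taken along an arbitrary sequence of pairs $(\tau,n)$ with $\tau\to0$ and $n\tau\to t$.

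*Step 1: the discrete wave function.* Let $f^\tau(s)=f(\tau[s/\tau])$, and let $f^{(k)}$ be the value of $f^\tau$ on the $k$-th cell. Put
$$
\varepsilon_\tau(f)=\bigotimes_{k\ge1}\big(X_0+\sqrt\tau\,f^{(k)}\big)\in T\Phi,\qquad \psi^{\tau,n}=\mathbb V_n\big(u\otimes\varepsilon_\tau(f)\big).
$$
The only factor of $\mathbb V_n$ which acts on the $k$-th photon is $\mathbb U_k$. The scalar product (3) can therefore be computed one photon at a time. For separated $\sigma$ this gives
$$
\psi^{\tau,n}(\sigma)=M_n\cdots M_1u\prod_{(s,\alpha)\in\sigma,\ s\ge n\tau}f^\tau_\alpha(s),\tag{10}
$$
where $M_k=\langle x_k|\mathbb U|X_0+\sqrt\tau f^{(k)}\rangle$. That is, $M_k=A_\tau(f^{(k)})$ if the $k$-th cell is empty, and $M_k=B^\alpha_\tau(f^{(k)})$ if it contains a point with label $\alpha$.

*Step 2: dominated convergence.* By Proposition 1, the norms of the factors $A$ in (10) have product at most $e^{n\tau\|f\|_\infty^2/2}$. Each point of $\sigma$ contributes a factor $B$ or a scalar, and these are uniformly bounded since $f$ takes finitely many values. As $f$ has compact support, there are constants $C$ and $T$, independent of $(\tau,n)$, such that
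$$
\|\psi^{\tau,n}(\sigma)\|\le C^{1+|\sigma|}\,\mathbf 1_{\sigma\subset[0,T]}.\tag{11}
$$
The right-hand side is square integrable by (1).

For $s\le s'$, cut $[s,s']$ at the jumps of $f$. Let $P(s',s)$ be the product of the operators $e^{rG(c)}$ over the pieces, later times on the left, where $r$ is the length of a piece and $c$ is the value of $f$ inside it. If $(s_1,\alpha_1),\dots,(s_m,\alpha_m)$ are the points of $\sigma$ before time $t$, put
$$
\begin{aligned}
\psi_t(\sigma)={}&P(t,s_m)\big(L_{\alpha_m}+f_{\alpha_m}(s_m)\big)P(s_m,s_{m-1})\cdots\\
&\cdots\big(L_{\alpha_1}+f_{\alpha_1}(s_1)\big)P(s_1,0)\,u\prod_{(s,\alpha)\in\sigma,\ s\ge t}f_\alpha(s).
\end{aligned}\tag{12}
$$
For $m=0$ the operator product is $P(t,0)$.

Suppose that no time of $\sigma$ equals $t$ or a jump time of $f$; this excludes a null set. Far enough along the sequence, $\sigma$ is separated, $f^\tau=f$ at its times, and those of its times which precede $n\tau$ are exactly $s_1,\dots,s_m$. Then $M_n\cdots M_1$ consists of the $m$ factors $B_\tau^{\alpha_l}(f(s_l))$ and of one block $A_\tau(c)^p$ for each piece $e^{rG(c)}$ in (12), with $p\tau\to r$. If $f$ jumps at $t$ there may be one more block, with $p\tau\to0$, and it tends to $I$.

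This is a fixed finite number of uniformly bounded factors, each converging strongly by Proposition 1. Hence $\psi^{\tau,n}(\sigma)\to\psi_t(\sigma)$. By (11) and Lebesgue's theorem,
$$
\mathbb V_n\big(u\otimes\varepsilon_\tau(f)\big)\longrightarrow\psi_t\quad\text{in the norm of }\mathcal H_S\otimes\Phi.
$$
The case $n=0$ says that $\varepsilon_\tau(f)\to\varepsilon(f)$. Since $\|\mathbb V_n\|=1$, we get $\mathbb V_n(u\otimes\varepsilon(f))\to\psi_t$. These vectors being total, $\mathbb V_n$ converges strongly to an isometry $U_t$, and
$$
U_t\big(u\otimes\varepsilon(f)\big)=\psi_t .
$$

*Step 3: unitarity and uniformity.* The operator $\mathbb U^*$ is obtained from $\mathbb U$ by changing the signs of $H_S$, $H_R$ and the $V_j$, so Proposition 1 applies to it. For $\mathbb V_n^*=\mathbb U_1^*\cdots\mathbb U_n^*$, formula (10) holds with $\mathbb U^*$ in place of $\mathbb U$ and with the $M_k$ in the opposite order. The order of the factors played no role in Step 2. Thus $\mathbb V_n^*$ also converges strongly to an isometry, which must be $U_t^*$. Hence $U_t$ is unitary.

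As the sequence $(\tau,n)$ was arbitrary, $\mathbb V_{[t_q/\tau_q]}\xi\to U_t\xi$ for every vector $\xi$, whenever $t_q\to t$ and $\tau_q\to0$. Choosing $\tau_q$ so small that $\|\mathbb V_{[t_q/\tau_q]}\xi-U_{t_q}\xi\|\le1/q$ shows that $t\mapsto U_t\xi$ is continuous. Therefore $\mathbb V_{[t_q/\tau_q]}\xi-U_{t_q}\xi\to0$ for all such sequences. By compactness, the convergence is uniform on bounded intervals.

*Step 4: the equation.* By (12), $\psi_t$ is the tensor product of $\varepsilon(f|_{[t,\infty[})$ with a vector depending only on $u$ and $f|_{[0,t[}$. Thus $U_t$ is adapted.

Now fix $\sigma$ and let $t$ vary in (12). Between the times of $\sigma$, the vector $\psi_t(\sigma)$ evolves with the generator $G(f(t))$. When $t$ crosses a point $(s,\alpha)$ of $\sigma$, the factor $f_\alpha(s)$ is replaced by $L_\alpha+f_\alpha(s)$, so $\psi_t(\sigma)$ jumps by $L_\alpha\psi_s(\sigma\setminus(s,\alpha))$. For $v\in\mathrm{Dom}\,H_S$ we therefore have
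$$
\langle v,\psi_t(\sigma)-\psi_0(\sigma)\rangle=\int_0^t\big\langle G(f(s))^*v,\psi_s(\sigma)\big\rangle\,ds+\sum_{(s,\alpha)\in\sigma,\ s<t}\big\langle L_\alpha^*v,\psi_s(\sigma\setminus(s,\alpha))\big\rangle.
$$
Multiply by $\overline{\varepsilon(g)(\sigma)}$ and integrate over $\sigma$. Fubini's theorem applies because $\|\psi_s\|$ is constant. In the last term, write $\varepsilon(g)(\sigma)=g_\alpha(s)\,\varepsilon(g)(\sigma\setminus(s,\alpha))$ and use (2). The result is exactly (5). As the $U_s$ are unitary, (5) extends by continuity from step functions to all $f\in L^2$.

Finally, let $U'$ be another solution. For any $u,f,g$, put $y(t)=\langle\varepsilon(g)|\,(U_t-U_t')\,u\otimes\varepsilon(f)\rangle\in\mathcal H_S$ and
$$
R(s)=K_0+\sum_\alpha\big(\overline{g_\alpha(s)}L_\alpha-f_\alpha(s)L_\alpha^*\big).
$$
The function $y$ is continuous, $y(0)=0$, and $\|R(\cdot)\|$ is locally integrable. Let $E$ be the spectral projection of $H_S$ for a bounded interval. Taking $v$ in the range of $E$ in (5) gives $(Ey)'=-iH_SEy+ERy$ almost everywhere, with $Ey$ absolutely continuous. Hence
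$$
\|Ey(t)\|\le\int_0^t\|R(s)\|\,\|y(s)\|\,ds.
$$
Letting $E\uparrow I$ and applying Gronwall's lemma, we get $y=0$. Thus $U'=U$ on coherent vectors. ∎

**Remark:** Since $\varepsilon_\tau(f)\to\varepsilon(f)$, the projection onto the embedded chain tends strongly to $I$. Consequently every uniformly bounded extension of $\mathbb V_n$ from the chain to $\mathcal H_S\otimes\Phi$, for instance the extension by zero, converges to $U_t$ in the same sense.

**Remark:** Only $2N$ of the $(N+1)^2-1$ noise channels appear in (9). The reason is visible in (6): they are the only directions in which $H_I(u\otimes X_0)$ has a component. The rest of the matrix of $\mathbb U$ never has to be computed.

## References

[A-J] S. Attal, A. Joye: "The Langevin equation for a quantum heat bath", *Journal of Functional Analysis* 247 (2007), p. 253–288.

[A-P] S. Attal, Y. Pautrat: "From repeated to continuous quantum interactions", *Annales Henri Poincaré* 7 (2006), p. 59–104.

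[Be1] A.C.R. Belton: "Random-walk approximation to vacuum cocycles", *Journal of the London Mathematical Society* 81 (2010); arXiv:math/0702700.

[Be2] A.C.R. Belton: "Quantum random walks and thermalisation", *Communications in Mathematical Physics* 300 (2010); arXiv:0810.2927.

[BGL] A.C.R. Belton, M. Gnacik, J.M. Lindsay: "Strong convergence of quantum random walks via semigroup decomposition", *Annales Henri Poincaré* 19 (2018); arXiv:1712.02848.

[BGLZ] A.C.R. Belton, M. Gnacik, J.M. Lindsay, P. Zhong: "Quasifree stochastic cocycles and quantum random walks", *Journal of Statistical Physics* 176 (2019); arXiv:1704.00682.

[B-H] L. Bouten, R. van Handel: "Discrete approximation of quantum stochastic models", *Journal of Mathematical Physics* 49 (2008); arXiv:0803.4383.

[BMK] L. Bouten, H. Maassen, B. Kümmerer: "Constructing the Davies process of resonance fluorescence with quantum stochastic calculus", arXiv:quant-ph/0207164.

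[Che] P.R. Chernoff: "Note on product formulas for operator semigroups", *Journal of Functional Analysis* 2 (1968), p. 238–242.

[FTR] K.A. Fischer, R. Trivedi, V. Ramasesh, I. Siddiqi, J. Vučković: "Scattering into one-dimensional waveguides from a coherently-driven quantum-optical system", *Quantum* 2 (2018), 69.

[Gui] A. Guichardet: *Symmetric Hilbert spaces and related topics*, Lecture Notes in Mathematics 261, Springer (1972).

[H-P] R.L. Hudson, K.R. Parthasarathy: "Quantum Ito's formula and stochastic evolutions", *Communications in Mathematical Physics* 93 (1984), p. 301–323.

[L-P] J.M. Lindsay, K.R. Parthasarathy: "The passage from random walk to diffusion in quantum probability II", *Sankhyā A* 50 (1988), p. 151–170.

[Maa] H. Maassen: "Quantum Markov processes on Fock space described by integral kernels", *Quantum Probability and Applications II*, Lecture Notes in Mathematics 1136, Springer (1985), p. 361–374.

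[Par] K.R. Parthasarathy: *An introduction to quantum stochastic calculus*, Monographs in Mathematics 85, Birkhäuser (1992).

[V-C] F. Verstraete, J.I. Cirac: "Continuous matrix product states for quantum fields", *Physical Review Letters* 104 (2010), 190405.
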